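\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]
\def\d{\mathrm{d}}\def\e{\mathrm{e}}\def\P{\mathbf{P}}
\def\R{\mathbb{R}}\def\mcr{\mathscr}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Martingale problems of superprocesses}

\smallskip

\noindent{\Large\bf with dependent immigration}

\bigskip

{\narrower

\noindent\textit{Abstract:} We prove that the martingale problem of a superprocess with population-dependent immigration is well posed. The result covers Feller motions with general branching and immigration mechanisms. It also covers the superprocesses carried by a stochastic flow, for which Dawson and Li (2003) left the question open. The main step shows that every solution, whatever its predictable immigration rate, can be obtained by selecting from a stock of families sampled in advance. The rate is assumed to be continuous in total variation with an Osgood modulus; for binary branching a Dini modulus suffices. In that case uniqueness holds for the modulus $|\log u|^{-p}$ when $p>1$, and can fail when $p<1$ even if the rate lies between one and two.

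\bigskip

\noindent\textit{Key words:} superprocess; dependent immigration; martingale problem; uniqueness in law; Poisson random measure; causal coupling.

\smallskip

\noindent\textit{MSC (2020) Subject Classification:} 60J68, 60J80, 60H20

\par}

\section{Introduction}

Superprocesses were obtained by Watanabe (1968) and Dawson (1975) as high density limits of branching particle systems. They are characterized by martingale problems, and so are their versions with immigration at a fixed rate; see El Karoui and Roelly (1991) and Li (2011). In both cases uniqueness comes from the log-Laplace equation. This argument is lost when the rate of immigration depends on the current population, although solutions can still be produced by tightness, as in M\'el\'eard and Roelly (1992). The Girsanov transformation of Dawson (1978) does not help, since it creates mass only where the population already lives.

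Shiga (1990) proposed another way to build such processes. One samples in advance a Poisson system of complete family histories, and admits a family if its label lies below the immigration rate at the time of its arrival. The resulting stochastic equation was solved for Lipschitz rates by Dawson and Li (2003), Fu and Li (2004) and Li (2011, Chapter~10). Li (2019), working without spatial structure, showed that the method needs only first moments and a Yamada--Watanabe modulus, and needs no excursion law. The solution of the equation solves the martingale problem. Whether the martingale problem has other solutions is a separate question, because an arbitrary solution does not come with a decomposition into families. The question was raised in Dawson and Li (2003) and is recorded as open in Li (2006, Section~6); see also the introduction of Li (2019).

Answers are known for special state spaces. For a finite space, Athreya et al.\ (2002) proved uniqueness for continuous strictly positive rates and Bass and Perkins (2003) for H\"older rates; Bass and Perkins (2004) treated countable spaces. These papers also allow state-dependent branching, which we do not consider. For super-Brownian motion on the line, Mytnik and Xiong (2015) proved uniqueness by means of a stochastic equation for the distribution function, and Xiong and Yang (2016) extended the method to location-dependent coefficients. Scalar equations on the line with irregular drifts depending on the local density have been treated by duality in Barnes et al.\ (2024), Mytnik and Weinberger (2025) and Koskela and Tough (2026), the first and last with Wright--Fisher noise. These methods rely on the order of the line or on the existence of a density. Pathwise uniqueness with respect to white noise offers no alternative, since it is false; see Chen (2015) and Li and Sun (2026).

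In this paper we answer the question for general spatial motions. We prove that every solution of the martingale problem satisfies the stochastic equation on a larger probability space. The first moment method of Li (2019) can then be applied to all solutions. We now describe the setting.

Let $M$ be the space of finite Borel measures on a space $E$, with the weak topology, and let $M^\circ=M\setminus\{0\}$. We write $\mu(f)=\int f\d\mu$ and $e_f(\mu)=\e^{-\mu(f)}$, and denote the total variation norm by $\|\cdot\|$. Lipschitz constants on $M$ refer to this norm unless stated otherwise. Positive means nonnegative, and $\P[\,\cdot\,]$ denotes expectation. We treat two models together.

\medskip

\noindent\textit{Model I (independent motions).} Let $E$ be a compact metric space and $A$ the generator of a conservative Feller semigroup on $C(E)$. Locally compact spaces are included by adding a point at infinity. The branching mechanism is
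\[
\phi(x,f)=b(x)f(x)+c(x)f(x)^2-\chi(x,f)+\int_{M^\circ}\big[\e^{-\nu(f)}-1+\nu(\{x\})f(x)\big]H(x,\d\nu),
\]
where $b$ and $c\ge0$ are bounded Borel functions, $\chi$ is a bounded kernel on $E$, and $\int[\nu(1)\wedge\nu(1)^2+\nu(E\setminus\{x\})]H(x,\d\nu)$ is bounded in $x$. Let $(V_t)$ be the cumulant semigroup of the corresponding superprocess; see Li (2011, Chapter~2). Let $\mcr{D}$ be the set of strictly positive functions in the domain of $A$. We make the usual regularity assumption: for $f\in\mcr{D}$, the curve $t\mapsto V_tf$ is continuously differentiable in $C(E)$, stays in $\mcr{D}$ and satisfies
\begin{equation}\label{cum}
\partial_tV_tf=AV_tf-\phi(\cdot,V_tf).
\end{equation}
This holds, for instance, for a local mechanism $\phi(x,f)=\phi(x,f(x))$ such that $\phi(x,\theta)$ and $\partial_\theta\phi(x,\theta)$ are jointly continuous; see Pazy (1983, Theorem~6.1.5). Put
\[
L_0e_f(\mu)=\mu\big(\phi(\cdot,f)-Af\big)e_f(\mu),\qquad f\in\mcr{D}.
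\]

\noindent\textit{Model II (motion by a flow).} Let $E=\R$ and $c>0$. Let $h\in C^1(\R)$ with $h,h'\in L^2(\R)$, and set $\rho(x)=\int h(y-x)h(y)\d y$. Let $\mcr{D}$ be the set of $f\in C_b^2(\R)$ with $\inf f>0$, and put
\[
L_0e_f(\mu)=\Big[\mu\big(cf^2-\tfrac12\rho(0)f''\big)+\tfrac12\iint\rho(x-y)f'(x)f'(y)\mu(\d x)\mu(\d y)\Big]e_f(\mu).
\]
For constants $\theta>0$ we write $\phi(x,\theta)=c\theta^2$ and $V_t\theta=\theta/(1+ct\theta)$.

\medskip

The immigrants are indexed by a set $U$, which is the disjoint union of $E$ and $M^\circ$ in Model~I and is $E$ in Model~II. A point $z\in E$ stands for continuous immigration at $z$, and a point $z\in M^\circ$ for the arrival of the mass $z$ all at once. Accordingly we define
\begin{align*}
\ell(z)&=1, & \nabla_zF(\mu)&=\lim_{\varepsilon\downarrow0}\varepsilon^{-1}[F(\mu+\varepsilon\delta_z)-F(\mu)], & z&\in E,\\
\ell(z)&=z(1), & \nabla_zF(\mu)&=F(\mu+z)-F(\mu), & z&\in M^\circ.
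\end{align*}
Fix a $\sigma$-finite measure $m$ on $U$ and write $\|a\|_m=\int|a(z)|\ell(z)m(\d z)$. Let $\mcr{E}$ be the linear span of the constants and the functions $e_f$, $f\in\mcr{D}$. We extend $L_0$ linearly to $\mcr{E}$ with $L_01=0$. Given a positive Borel function $q$ on $M\times U$, let
\begin{equation}\label{gen}
LF(\mu)=L_0F(\mu)+\int_U\nabla_zF(\mu)\,q(\mu,z)m(\d z),\qquad F\in\mcr{E}.
\end{equation}
A \textit{solution of the $(L,\mu)$-martingale problem} is an adapted c\`adl\`ag process $Y$ in $M$ with $Y_0=\mu$ such that $F(Y_t)-\int_0^tLF(Y_s)\d s$ is a local martingale for every $F\in\mcr{E}$. In Model~II we also require $Y$ to be continuous.

By It\^o's formula, a solution in any of the customary formulations is a solution in this sense. In Model~II, the same formula applied to $e_f$ and $e_{2f}=e_f^2$ gives back the formulation of Dawson and Li (2003): for $f\in C_b^2(\R)$ the process $Y_t(f)$ is a continuous semimartingale whose drift and quadratic variation have the densities
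\[
\tfrac12\rho(0)Y_t(f'')+m\big(q(Y_t,\cdot)f\big),\qquad 2cY_t(f^2)+\iint\rho(x-y)f'(x)f'(y)Y_t(\d x)Y_t(\d y).
\]

By a \textit{modulus} we mean a nonzero continuous increasing concave function $r$ on $[0,\infty)$ with $r(0)=0$. Let $\bar v_t=\sup_{\theta>0}\|V_t\theta\|_\infty$, which decreases in $t$. Our conditions on $q(\mu)=q(\mu,\cdot)$ are the following:
\begin{itemize}
\item[(1.A)] there is a constant $K$ such that $\|q(\mu)\|_m\le K(1+\mu(1))$ for all $\mu\in M$;
\item[(1.B)] for each $R>0$ there is a modulus $r$ such that
\[
\|q(\mu)-q(\nu)\|_m\le r(\|\mu-\nu\|),\qquad \mu(1),\nu(1)\le R,
\]
and at least one of the following holds:
\begin{align}
&\int_{0+}\frac{\d u}{r(u)}=\infty;\label{osgood}\\
&\bar v_t<\infty\ \text{ for }t>0,\quad\text{and}\quad\int_0^1\bar v_t\,r(1/\bar v_t)\,\d t<\infty.\label{dini}
\end{align}
\end{itemize}
Our main result, Theorem~\ref{main}, states that under (1.A) and (1.B) the $(L,\mu)$-martingale problem has a solution for every $\mu$, and that all its solutions have the same law. No weak continuity of $q$ is required.

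\begin{example}
A locally Lipschitz rate satisfies (1.B) with \eqref{osgood}. In Model~II this is the setting of Dawson and Li (2003). In Model~I with binary branching it is that of Fu and Li (2004).
\end{example}

\begin{example}
Suppose that $\phi$ is local and $\phi(x,\theta)\ge c_0\theta^\alpha-c_1\theta$, where $c_0>0$ and $1<\alpha\le2$. By comparison, $\bar v_t\le Ct^{-1/(\alpha-1)}$ for $t\le1$. So \eqref{dini} holds for every H\"older modulus of exponent greater than $2-\alpha$. If $\alpha=2$, as in Model~II, it holds whenever $\int_{0+}r(u)u^{-1}\d u<\infty$. For instance, we get uniqueness for super-Brownian motion in $\R^d$ with immigration $\beta(p*\mu(x))m(\d x)$. Here $m$ is any finite measure, $p$ is bounded and Borel, and $\beta\ge0$ is H\"older continuous of any order.
\end{example}

\begin{example}
Consider positive solutions on the circle $\mathbb{T}$ of the system
\[
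\partial_tu_i=\tfrac12\Delta u_i+\beta_i(u_1,\dots,u_n)+\sqrt{u_i}\,\dot W_i,\qquad i=1,\dots,n,
\]
with independent white noises and globally H\"older functions $\beta_i\ge0$. Take $E=\mathbb{T}\times\{1,\dots,n\}$ with Lebesgue measure $m$, and evaluate $\beta_i$ at the density of the absolutely continuous part of $\mu$. Jensen's inequality gives (1.A) and (1.B), so the system is unique in law.
\end{example}

The selection of families, their approximation through step rates, and the Picard scheme below are taken from Li (2019) and its predecessors. The new step is the converse, Theorem~\ref{rep}. Over a short time interval, we use Kantorovich duality to couple a given solution with the families selected at a frozen rate. The error in total variation is of first order in the error of the rate, so it can be summed over the intervals. Concatenating couplings in this way is familiar from causal transport (Backhoff et al., 2017). The passage to the limit uses the stable convergence of Jacod and M\'emin (1981) and the notion of compatibility in Kurtz (2014). A forerunner of the theorem, for killing in place of immigration, is the domination principle of Barlow et al.\ (1991).

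Section~2 constructs the stock of families. Section~3 deals with predictable rates and proves a perturbation formula. The representation theorem is in Section~4 and the main result in Section~5. Section~6 contains two complements. One is a uniqueness theorem in $\R^d$ for immigration that is not dominated by a measure $m$. The other is an example showing that positivity and continuity of the rate, which suffice on a finite space, do not suffice in general.

\section{Deterministic immigration rates}

Let $\mcr{R}$ be the cone of positive Borel functions $a$ on $U$ with $\|a\|_m<\infty$. It is complete and separable for $\|\cdot\|_m$. For $a\in\mcr{R}$ let $L^a$ be the operator \eqref{gen} with $q(\mu,z)=a(z)$. Since functions in $\mcr{D}$ are bounded away from zero, $F$, $L_0F$ and $\ell(z)^{-1}\nabla_zF$ are bounded for $F\in\mcr{E}$.

Let $g$ be a predictable process in $\mcr{R}$ with $\int_0^t\|g_s\|_m\d s<\infty$ a.s.\ for all $t$. Let $Y$ be an adapted c\`adl\`ag process in $M$ with deterministic initial value, continuous in Model~II. We say that $Y$ \textit{has rate} $g$ if
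\begin{equation}\label{rate}
F(Y_t)-\int_0^tL^{g_s}F(Y_s)\d s
\end{equation}
is a local martingale for each $F\in\mcr{E}$. Thus $Y$ solves the martingale problem of $L$ exactly when it has rate $q(Y_{s-})$. Let $\mcr{L}^1$ be the set of predictable rates such that
\[
\|g\|_{m,t}:=\P\Big[\int_0^t\|g_s\|_m\d s\Big]<\infty,\qquad t\ge0.
\]
For $g\in\mcr{L}^1$ the process \eqref{rate} is a martingale. These properties are preserved by the usual augmentation of the filtration, to which we pass whenever stopping times are used.

Fix $\kappa\ge0$ such that $\phi(x,\theta)\ge-\kappa\theta$ and $\|V_t\theta\|_\infty\le\e^{\kappa t}\theta$ for all constants $\theta>0$. Write $\tau_R(Y)=\inf\{t\ge0:Y_t(1)\ge R\}$.

\begin{lemma}\label{mom}
If $Y$ has rate $g$, then for every stopping time $\tau\le t$,
\begin{equation}\label{mom1}
\P[Y_\tau(1)]\le\e^{\kappa t}\Big(Y_0(1)+\P\Big[\int_0^\tau\|g_s\|_m\d s\Big]\Big).
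\end{equation}
If also $\|g_s\|_m\le K(1+Y_{s-}(1))$, then $\P[Y_\tau(1)]\le C(t)$ for a locally bounded function $C$ depending only on $K$, $\kappa$ and $Y_0(1)$. In that case $g\in\mcr{L}^1$ and $\P(\tau_R(Y)\le t)\le C(t)/R$.
\end{lemma}

\begin{proof}
Let $F_\theta=(1-e_\theta)/\theta$. Since $y\e^{-\theta y}\le(1-\e^{-\theta y})/\theta$, we have $L^aF_\theta\le\kappa F_\theta+\|a\|_m$. Hence $\e^{-\kappa s}F_\theta(Y_s)-\int_0^s\|g_u\|_m\d u$ is a local supermartingale. Optional stopping and the boundedness of $F_\theta$ give \eqref{mom1} with $F_\theta(Y_\tau)$ in place of $Y_\tau(1)$. Now let $\theta\downarrow0$. For the second assertion, apply \eqref{mom1} at $s\wedge\tau\wedge\tau_R(Y)$, where its right-hand side is finite, and use Gronwall's inequality and Fatou's lemma.
\end{proof}

We next describe the transition semigroup $(P^a_t)$ belonging to a constant rate $a\in\mcr{R}$. In Model~I it is given by
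\begin{equation}\label{semi}
P^a_te_f(\nu)=\exp\Big\{-\nu(V_tf)-\int_0^t\psi_a(V_sf)\d s\Big\},
\end{equation}
where $\psi_a(f)=\int_Efa\,\d m+\int_{M^\circ}(1-\e^{-z(f)})a(z)m(\d z)$; see Li (2011, Chapter~9). By \eqref{cum}, for $F\in\mcr{E}$ the curve $t\mapsto P^a_tF$ stays in $\mcr{E}$, is continuously differentiable in the supremum norm, and has derivative $L^aP^a_tF$. The functions $e_f$, $f\in\mcr{D}$, span a dense subspace of $C_0(M)$. So $(P_t^a)$ is a Feller semigroup, and its c\`adl\`ag realization has rate $a$.

In Model~II let $W$ be a white noise and $x(s,z,t)$ the flow defined by
\[
x(s,z,t)=z+\int_s^t\int_\R h(y-x(s,z,u))W(\d u,\d y).
\]
Let $\mathbf{N}$ be the excursion law of the Feller diffusion with branching mechanism $c\theta^2$. Its entrance law is $l_t(\d y)=(ct)^{-2}\e^{-y/(ct)}\d y$. Take Poisson random measures $N_0$ and $N$ with intensities $\mu(\d z)\mathbf{N}(\d w)$ and $\d s\,m(\d z)\d u\,\mathbf{N}(\d w)$, with $W$, $N_0$ and $N$ independent. Put $Z_0(g)=\mu$ and, for $t>0$,
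\begin{equation}\label{poi}
\begin{split}
Z_t(g)={}&\int w(t)\delta_{x(0,z,t)}N_0(\d z,\d w)\\
&+\int1_{\{s\le t,\,u\le g_s(z)\}}\,w(t-s)\delta_{x(s,z,t)}N(\d s,\d z,\d u,\d w).
\end{split}
\end{equation}
We use the following facts from Dawson and Li (2003). For a deterministic step function $g$ with values in $\mcr{R}$, the process \eqref{poi} has a continuous modification. It has rate $g$ relative to the filtration that reveals the noise and the excursions up to the current time. For $g\equiv a$ it is a diffusion, whose semigroup we denote by $(P^a_t)$.

\begin{lemma}\label{lip}
If $F$ is bounded, Borel and $1$-Lipschitz, then $P^a_tF$ is $\e^{\kappa t}$-Lipschitz.
\end{lemma}

\begin{proof}
Suppose that $\nu\le\nu'$. By \eqref{semi} or \eqref{poi}, a sample of $P^a_t(\nu',\cdot)$ is obtained by adding a sample of $P^0_t(\nu'-\nu,\cdot)$ to one of $P^a_t(\nu,\cdot)$. The added measure has mean mass at most $\e^{\kappa t}\|\nu'-\nu\|$. In general, compare both $\nu$ and $\nu'$ with $\nu\wedge\nu'$.
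\end{proof}

Fix a countable dense set $\mcr{R}_0\subset\mcr{R}$ which contains $0$ and is closed under $\vee$ and $\wedge$. Let $\mcr{S}$ be the countable set of functions $\gamma:(0,\infty)\to\mcr{R}_0$ that vanish for large times and, for some $n$, are constant on each interval $(k2^{-n},(k+1)2^{-n}]$. The next definition isolates the properties of \eqref{poi} that we need.

\begin{definition}
An \textit{immigration field} with initial state $\mu$, relative to a filtration, is a family $Z=\{Z(\gamma):\gamma\in\mcr{S}\}$ of processes such that:
\begin{itemize}
\item[(2.A)] $Z(\gamma)$ starts at $\mu$ and has rate $\gamma$;
\item[(2.B)] if $\gamma\le\gamma'$, then $Z(\gamma')-Z(\gamma)$ takes values in $M$ and has rate $\gamma'-\gamma$.
\end{itemize}
\end{definition}

\begin{proposition}\label{field}
For every $\mu\in M$ there is an immigration field with initial state $\mu$.
\end{proposition}

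\begin{proof}
In Model~II use \eqref{poi}. The difference in (2.B) is built from the atoms of $N$ with $\gamma_s(z)<u\le\gamma'_s(z)$. After a shift in $u$ it is again of the form \eqref{poi}, with initial state $0$ and rate $\gamma'-\gamma$. The remaining atoms and $N_0$ are independent of those atoms and of $W$. This gives (2.B).

In Model~I take a finite subset of $\mcr{S}$. The sets $\Gamma(\gamma)=\{(s,z,u):0<u\le\gamma_s(z)\}$ cut their union into finitely many cells $B$. Let $\gamma^B_s(z)$ be the length of the section of $B$ at $(s,z)$; this is a step function of $s$. By concatenating the semigroups \eqref{semi}, construct independent processes $X$ and $X^B$, where $X$ starts at $\mu$ with rate $0$ and $X^B$ starts at $0$ with rate $\gamma^B$. Put
\[
Z(\gamma)=X+\sum_{B\subset\Gamma(\gamma)}X^B.
\]
By \eqref{semi}, a sum of some of these processes is a Markov process of the same kind relative to their joint filtration, and its rate is the sum of the rates. This gives (2.A) and (2.B) for the finite subset. It also shows that the laws are consistent when the subset is enlarged. Kolmogorov's theorem yields the whole family, and a monotone class argument extends the martingale properties to its natural filtration.
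\end{proof}

Thus $X^B$ is the progeny of the immigrants whose labels fall in $B$. Describing it only by its law spares us any assumption on excursion laws. What follows applies to any immigration field, in particular to those built from Poisson random measures in the works cited above.

\section{Predictable immigration rates}

Call a rate $g$ \textit{elementary} if it is a random element of a finite subset of $\mcr{S}$ and there is a dyadic grid $t_k=k2^{-n}$ such that, on each $(t_k,t_{k+1}]$, it is constant and measurable at time $t_k$. The predictable $\sigma$-algebra is generated by rectangles, so elementary rates are dense in $\mcr{L}^1$ for the seminorms $\|\cdot\|_{m,t}$. For elementary $g$ we define $Z(g)$ by substitution.

\begin{theorem}\label{ext}
Let $Z$ be an immigration field. The map $g\mapsto Z(g)$ extends uniquely to $\mcr{L}^1$ in such a way that {\rm(2.A)} and {\rm(2.B)} hold for all rates in $\mcr{L}^1$. For $g,g'\in\mcr{L}^1$, the process $D=Z(g\vee g')-Z(g\wedge g')$ has rate $|g-g'|$ and
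\begin{equation}\label{dom}
\|Z_t(g)-Z_t(g')\|\le D_t(1),\qquad t\ge0.
\end{equation}
For every stopping time $\tau\le t$,
\begin{equation}\label{L1}
\P[D_\tau(1)]\le\e^{\kappa t}\,\P\Big[\int_0^\tau\|g_s-g_s'\|_m\d s\Big].
\end{equation}
In particular, if $g=g'$ on $(0,\tau]$, then $Z(g)=Z(g')$ on $[0,\tau]$.
\end{theorem}

\begin{proof}
On any lattice of rates for which (2.B) holds, both $Z(g)$ and $Z(g')$ lie between $Z(g\wedge g')$ and $Z(g\vee g')$. This gives \eqref{dom}, and Lemma~\ref{mom} gives \eqref{L1} and the last assertion. In particular these statements hold on $\mcr{S}$.

Let $g$ be elementary. On $[t_k,t_{k+1}]$ we then have $Z(g)=Z(g1_{(0,t_{k+1}]})$. The rate $g1_{(0,t_{k+1}]}$ takes finitely many values and is known at time $t_k$. Hence $Z(g)$ is adapted, and (2.A) and (2.B) hold for elementary rates, interval by interval. Applying \eqref{L1} at $t\wedge\tau_\varepsilon(D)$, we get
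\[
\P\Big(\sup_{s\le t}\|Z_s(g)-Z_s(g')\|>\varepsilon\Big)\le\varepsilon^{-1}\e^{\kappa t}\|g-g'\|_{m,t}.
\]
So if elementary rates $g^n$ converge to $g\in\mcr{L}^1$, then $Z(g^n)$ converges in total variation, locally uniformly in time and in probability. The limit $Z(g)$ does not depend on the sequence and has the required path regularity. For $F\in\mcr{E}$, the functions $F$, $L_0F$ and $\nabla_zF$ are continuous and obey the bounds noted in Section~2. Therefore the martingales \eqref{rate} converge in $L^1$, which proves (2.A). If $g\le g'$, approximate them by $g^n\wedge g'^n$ and $g^n\vee g'^n$ to get (2.B) in the same way. Uniqueness of the extension follows from \eqref{dom} and \eqref{L1}.
\end{proof}

The next proposition concerns an arbitrary process with a given rate. No field is assumed to be present.

\begin{proposition}\label{duh}
Suppose that $Y$ has rate $g\in\mcr{L}^1$. For $F\in\mcr{E}$, $a\in\mcr{R}$ and $t>0$, the process
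\begin{equation}\label{duh1}
P^a_{t-s}F(Y_s)-\int_0^s\d u\int_U\big(g_u(z)-a(z)\big)\nabla_zP^a_{t-u}F(Y_u)\,m(\d z),\qquad 0\le s\le t,
\end{equation}
is a martingale. Consequently, if $F$ is $1$-Lipschitz and $(\mcr{F}_s)$ denotes the filtration, then
\begin{equation}\label{step}
\big|\P[F(Y_t)\,|\,\mcr{F}_s]-P^a_{t-s}F(Y_s)\big|\le\e^{\kappa(t-s)}\,\P\Big[\int_s^t\|g_u-a\|_m\d u\,\Big|\,\mcr{F}_s\Big].
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lip} we have $|\nabla_zP^a_uF|\le\e^{\kappa u}\ell(z)$ for $1$-Lipschitz $F$. So \eqref{step} follows from the first assertion.

\textit{Model I.} The functions $G_s=P^a_{t-s}F$ belong to $\mcr{E}$ and satisfy $\partial_sG_s=-L^aG_s$. By \eqref{semi}, both $L^aG_s(\nu)$ and $\ell(z)^{-1}\nabla_zG_s(\nu)$ are continuous in $s$, uniformly in $\nu$ and $z$. Along a partition, write
\[
G_{s_{i+1}}(Y_{s_{i+1}})-G_{s_i}(Y_{s_i})=\big[G_{s_i}(Y_{s_{i+1}})-G_{s_i}(Y_{s_i})\big]-\int_{s_i}^{s_{i+1}}L^aG_u(Y_{s_{i+1}})\d u.
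\]
Apply \eqref{rate} to the bracket, sum over $i$ and let the mesh tend to zero. Since $Y$ is right continuous, we obtain \eqref{duh1}.

\textit{Model II.} We first treat polynomials. The function $\rho$ belongs to $C_b^2(\R)$, and the matrices $(\rho(x_i-x_j))$ are nonnegative definite. Hence the closure of
\[
A_k=\frac12\sum_{i,j=1}^k\rho(x_i-x_j)\partial_i\partial_j
\]
on $C_c^\infty(\R^k)$ generates a Feller semigroup; see Ethier and Kurtz (1986, Theorem~8.2.5). Sums of tensor products of functions in $C_c^\infty(\R)$ are dense in $C_c^\infty(\R^k)$ for the $C^2$ norm, so they also form a core.

For $p=(p_0,\dots,p_n)$ in $\mcr{P}=\bigoplus_{k=0}^nC_0(\R^k)$, put $F_p(\nu)=\sum_k\nu^{\otimes k}(p_k)$. Define a bounded operator $B$ on $\mcr{P}$ as follows. Its component $(Bp)_{k-1}$ is the sum of two kinds of terms: $2c$ times $p_k$ with one unordered pair of variables identified, and $p_k$ with one variable integrated against $a(z)m(\d z)$. Set $(Bp)_n=0$. Then $\mcr{A}=\bigoplus_kA_k+B$ generates a strongly continuous semigroup $(T_t)$ on $\mcr{P}$, and the sums of tensor products form a core. For $p$ in this core, It\^o's formula shows that
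\[
F_p(Y_s)-\int_0^s\Big[F_{\mcr{A}p}(Y_u)+\int_\R\big(g_u(z)-a(z)\big)\nabla_zF_p(Y_u)m(\d z)\Big]\d u,
\]
stopped at $\tau_R(Y)$ for $R>Y_0(1)$, is a martingale. On $\{\nu(1)\le R\}$, both $F_p$ and $\nabla_zF_p$ are bounded by a multiple of the norm of $p$. So the martingale property extends to the domain of $\mcr{A}$. The partition argument above, followed by approximation in $\mcr{P}$, gives the stopped form of \eqref{duh1} for every $p\in\mcr{P}$, with $F_{T_up}$ in place of $P^a_uF$.

Apply this to \eqref{poi} with the constant rate $a$. Its total mass is a Feller diffusion with immigration, whose running maximum has all moments. Letting $R\to\infty$ gives $F_{T_up}=P^a_uF_p$. Thus \eqref{duh1}, stopped at $\tau_R(Y)$, is a martingale for $F(\nu)=\nu(f)^n$, where $f\in C_0(\R)$ and $0\le f\le1$.

We pass to exponentials. Let $X_u$ be given by \eqref{poi} with initial state $\nu$ and rate $a$. Adding $\varepsilon\delta_z$ to $\nu$ adds to $X_u$ an atom at $x(0,z,u)$, whose mass is an independent compound Poisson variable with L\'evy measure $\varepsilon l_u$. Hence, for the polynomials and exponentials considered here and $u>0$,
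\begin{equation}\label{grad}
\nabla_zP^a_uF(\nu)=\int_0^\infty\P\big[F(X_u+y\delta_{x(0,z,u)})-F(X_u)\big]l_u(\d y).
\end{equation}
If $0<\theta\le1/(2ct)$, then $\P[\e^{\theta X_u(1)}]$ and $\int(\e^{\theta y}-1)l_u(\d y)$ are bounded for $u\le t$ and $\nu(1)\le R$. We may therefore sum the exponential series, and get the stopped martingale for $F=e_{\theta f}$.

By \eqref{grad}, the functions $P^a_ue_{\theta f}$ and $\nabla_zP^a_ue_{\theta f}$ are holomorphic in $\{\operatorname{Re}\theta>0\}$ and bounded by $1$ and $|\theta|$, respectively. They also converge when $f$ converges pointwise with $0\le f\le1$. So the stopped martingale property extends to all $\theta>0$, and then to $e_f$ for all $f\in\mcr{D}$. The same bounds allow us to let $R\to\infty$.
\end{proof}

\section{Representation of the solutions}

We first turn bounds such as \eqref{step} into couplings.

\begin{lemma}\label{dual}
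There is a countable set $\mcr{E}_1\subset\mcr{E}$ of $1$-Lipschitz functions with the following property. Any two probabilities $P,P'$ on $M$ with finite mean mass have a coupling $\pi$ such that
\[
\int\|\nu-\nu'\|\,\pi(\d\nu,\d\nu')\le\sup_{F\in\mcr{E}_1}|P(F)-P'(F)|.
\]
\end{lemma}

\begin{proof}
Choose $f_0=1,f_1,f_2,\dots$ with $|f_j|\le1$ and $f_j+2\in\mcr{D}$, such that $\|\sigma\|=\sup_j|\sigma(f_j)|$ for all finite signed measures $\sigma$. Let $\Lambda_n(\nu)=(\nu(f_0),\dots,\nu(f_n))$, and give $\R^{n+1}$ the maximum norm. By the Kantorovich--Rubinstein theorem, the images of $P$ and $P'$ under $\Lambda_n$ have a coupling with mean distance
\[
\sup_G|P(G\circ\Lambda_n)-P'(G\circ\Lambda_n)|,
\]
where $G$ ranges over the $1$-Lipschitz functions. By truncation and mollification we may restrict $G$ to a fixed countable set of $1$-Lipschitz functions in $C_c^\infty(\R^{n+1})$.

For such $G$ we have $G\circ\Lambda_n=\tilde G(e_1,e_{f_1+2},\dots,e_{f_n+2})$, where $\tilde G$ is smooth on $[0,1]^{n+1}$. Approximate $\tilde G$ in $C^1$ by polynomials. This gives $F_k\in\mcr{E}$ such that $F_k-G\circ\Lambda_n$ tends to zero uniformly, and so does its Lipschitz constant. Divide $F_k$ by its Lipschitz constant if that exceeds one. Let $\mcr{E}_1$ consist of all the functions so obtained, and let $C$ be the supremum in the statement.

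Using conditional laws given $\Lambda_n$, lift the above coupling to a coupling $\pi_n$ of $P$ and $P'$. Then $\int|\Lambda_j(\nu)-\Lambda_j(\nu')|\d\pi_n\le C$ for $j\le n$. The set of couplings is weakly compact, and a limit point of $(\pi_n)$ satisfies this bound for every $j$. Let $j\to\infty$.
\end{proof}

Let $\Omega=D([0,\infty),M)$, with coordinate process $Y$ and natural filtration $(\mcr{F}_t)$. In the next lemma, $\Omega'$ is a finite or countable power of $\Omega$ with natural filtration $(\mcr{H}_t)$. The laws $\P$ on $\Omega$ and $\P'$ on $\Omega'$ have deterministic initial values, and $t_k=k\delta$ for some $\delta>0$.

\begin{lemma}\label{glue}
For $k\ge0$, let $C_k\ge0$ be measurable for $\mcr{F}_{t_{k+1}}\otimes\mcr{H}_{t_{k+1}}$, and let $B_k\ge0$ be measurable for $\mcr{F}_{t_k}\otimes\mcr{H}_{t_k}$. Suppose that, for $\omega$ outside a $\P$-null set in $\mcr{F}_{t_k}$ and $\omega'$ outside a $\P'$-null set in $\mcr{H}_{t_k}$, the conditional laws $\P(\cdot|\mcr{F}_{t_k})(\omega)$ and $\P'(\cdot|\mcr{H}_{t_k})(\omega')$ have a coupling under which the mean of $C_k$ is at most $B_k(\omega,\omega')$. Then $\P$ and $\P'$ have a coupling $\pi$ such that, for every $k$:
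\begin{itemize}
\item[{\rm(i)}] $\pi[C_k]\le\pi[B_k]$;
\item[{\rm(ii)}] the conditional law of $\omega'$ given $\mcr{F}_{t_k}\otimes\mcr{H}_{t_k}$ is $\P'(\cdot|\mcr{H}_{t_k})$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that the paths stopped at $t_k$ have been coupled with the correct marginals. For almost every pair of such paths, the hypothesis provides a coupling of the conditional laws of the paths stopped at $t_{k+1}$ which obeys the bound. The set of triples consisting of two stopped paths and such a coupling is Borel. By the Jankov--von Neumann theorem (Kechris, 1995, Theorem~18.1) it has a universally measurable selector, which agrees almost everywhere with a Borel one. We use this kernel to extend the coupling to time $t_{k+1}$, and the marginals remain correct. The Ionescu-Tulcea theorem defines $\pi$, and (i) holds. At each step, the conditional law of the next piece of $\omega'$ given both pasts is its conditional law under $\P'$ given its own past. Iterating gives (ii).
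\end{proof}

\begin{theorem}\label{rep}
Let $\P$ be a probability on $\Omega$ under which $Y$ starts at $\mu$ and has rate $g\in\mcr{L}^1$ relative to $(\mcr{F}_t)$. Let $\P'$ be the law on $\Omega'=\Omega^{\mcr{S}}$ of an immigration field with initial state $\mu$, and denote the coordinates of $\Omega'$ by $Z(\gamma)$. Then $\P$ and $\P'$ have a coupling under which $Z$ is an immigration field relative to $(\mcr{F}_t\otimes\mcr{H}_t)$ and
\[
Y_t=Z_t(g)\quad\text{for all }t\ge0,\quad\text{a.s.}
\]
\end{theorem}

\begin{proof}
Choose rates $g^n$, elementary for $(\mcr{F}_t)$, which converge to $g$ in $\mcr{L}^1$. We may take their dyadic grids to be nested, with meshes tending to zero.

\textit{Step 1.} Fix $n$ and write $t_k=k\delta$ for its grid. Let $\gamma_k=g^n1_{(0,t_{k+1}]}$, and let $a_k$ be the value of $g^n$ on $(t_k,t_{k+1}]$. Both are $\mcr{F}_{t_k}$-measurable and take finitely many values. Put
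\[
\varepsilon_k=\P\Big[\int_{t_k}^{t_{k+1}}\|g_s-a_k\|_m\d s\,\Big|\,\mcr{F}_{t_k}\Big].
\]
By \eqref{step}, outside a $\P$-null set we have, for all $F\in\mcr{E}_1$,
\[
\big|\P[F(Y_{t_{k+1}})\,|\,\mcr{F}_{t_k}]-P^{a_k}_\delta F(Y_{t_k})\big|\le\e^{\kappa\delta}\varepsilon_k.
\]
Again by \eqref{step}, outside a $\P'$-null set we have
\[
\P'[F(Z_{t_{k+1}}(\gamma))\,|\,\mcr{H}_{t_k}]=P^a_\delta F(Z_{t_k}(\gamma))
\]
for all $F\in\mcr{E}_1$ and all $\gamma\in\mcr{S}$ with a constant value $a$ on $(t_k,t_{k+1}]$. By Lemma~\ref{mom}, these conditional laws have finite mean mass almost surely.

Now combine the two displays with Lemmas~\ref{lip} and~\ref{dual}. Lift the resulting coupling of the values at time $t_{k+1}$ to the paths by conditioning. This verifies the hypothesis of Lemma~\ref{glue} with
\[
C_k=\|Y_{t_{k+1}}-Z_{t_{k+1}}(\gamma_k)\|,\qquad B_k=\e^{\kappa\delta}\big(\|Y_{t_k}-Z_{t_k}(\gamma_k)\|+\varepsilon_k\big).
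\]
Let $\pi_n$ be the coupling given by that lemma. Since $Z(\gamma_k)=Z(g^n)$ on $[0,t_{k+1}]$, induction on $k$ gives
\begin{equation}\label{r1}
\pi_n\big[\|Y_t-Z_t(g^n)\|\big]\le\e^{\kappa t}\|g-g^n\|_{m,t}
\end{equation}
for all $t$ in the grid.

\textit{Step 2.} By Lemma~\ref{glue}(ii), for $t$ in the grid, bounded $\mcr{F}_t$-measurable $G$ and bounded Borel $H$ on $\Omega'$,
\begin{equation}\label{r2}
\pi_n[GH]=\pi_n\big[G\,\P'[H|\mcr{H}_t]\big].
\end{equation}
That is, $\mcr{F}_t$ and $\mcr{H}_\infty$ are conditionally independent given $\mcr{H}_t$. They are then also conditionally independent given $\mcr{H}_s$ for any $s\ge t$. Let $[s]$ be the last grid point not exceeding $s$. It follows that, under $\pi_n$, the family $Z$ is an immigration field relative to $(\mcr{F}_{[s]}\otimes\mcr{H}_s)$. The rates $g^j$ with $j\le n$ are elementary for this filtration. So Theorem~\ref{ext} and \eqref{r1} give, for $t$ in the grid,
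\begin{equation}\label{r3}
\pi_n\big[\|Y_t-Z_t(g^j)\|\big]\le\e^{\kappa t}\big(\|g-g^n\|_{m,t}+\|g^n-g^j\|_{m,t}\big).
\end{equation}

\textit{Step 3.} Along a subsequence, $\pi_n$ converges weakly to a coupling $\pi$. The marginals do not depend on $n$. By Lusin's theorem, therefore, the joint law of any Borel map on $\Omega$ and any Borel map on $\Omega'$, with values in Polish spaces, converges as well.

In particular \eqref{r2} holds under $\pi$ for every dyadic $t$. Hence each c\`adl\`ag $(\mcr{H}_t)$-martingale is an $(\mcr{F}_t\otimes\mcr{H}_t)$-martingale along dyadic times. By right continuity this holds at all times, and for the augmented filtration. Thus $Z$ is an immigration field relative to that filtration, and $Z(g)$ is defined by Theorem~\ref{ext}.

The rate $g^j$ takes finitely many values, and the total variation distance is lower semicontinuous on $M\times M$. So \eqref{r3} gives
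\[
\pi\big[\|Y_t-Z_t(g^j)\|\big]\le\e^{\kappa t}\|g-g^j\|_{m,t}
\]
for dyadic $t$. Let $j\to\infty$ and use \eqref{dom} and \eqref{L1}. We get $Y_t=Z_t(g)$ a.s.\ for dyadic $t$, and both processes are right continuous.
\end{proof}

\section{Solutions of the martingale problems}

Let $Z$ be an immigration field with initial state $\mu$. We consider the stochastic equation
\begin{equation}\label{eq}
Y=Z(g),\qquad g_s=q(Y_{s-}),
\end{equation}
where $g$ is required to belong to $\mcr{L}^1$. For the field \eqref{poi} this is the equation of Dawson and Li (2003).

Let $r$ be a modulus and $\Delta$ a positive function on $[0,\infty)$. If \eqref{osgood} holds, define
\[
\Theta\Delta(t)=r\Big(\e^{\kappa t}\int_0^t\Delta(s)\d s\Big).
\]
If instead \eqref{dini} holds, put $k(t)=\bar v_t\,r(1/\bar v_t)$ and define
\[
\Theta\Delta(t)=2\e^{\kappa t}\int_0^tk(t-s)\Delta(s)\d s.
\]
The function $k$ is decreasing, by the concavity of $r$, and so is locally integrable. In either case $\Theta$ is monotone.

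\begin{lemma}\label{gron}
{\rm(i)} Let $g,g'\in\mcr{L}^1$ and $\Delta(s)=\P[\|g_s-g'_s\|_m]$. Then
\[
\P\big[r(\|Z_t(g)-Z_t(g')\|)\big]\le\Theta\Delta(t).
\]
{\rm(ii)} If $\Delta\ge0$ is bounded and measurable and $\Delta\le\Theta\Delta$ a.e., then $\Delta=0$ a.e.
\end{lemma}

\begin{proof}
Under \eqref{osgood}, part (i) follows from Theorem~\ref{ext} and Jensen's inequality, and part (ii) is Osgood's lemma.

Assume \eqref{dini}, and let $D$ be as in Theorem~\ref{ext}. Apply Proposition~\ref{duh} to $D$ with $a=0$ and $F=1-e_\theta$. Since $P^0_se_\theta=e_{V_s\theta}$, we get
\[
\P\big[1-\e^{-\theta D_t(1)}\big]\le\int_0^t\|V_{t-s}\theta\|_\infty\Delta(s)\d s\le\e^{\kappa t}\int_0^t(\theta\wedge\bar v_{t-s})\Delta(s)\d s.
\]
Take $\theta=1/y$ and use $u\wedge y\le2y(1-\e^{-u/y})$. This yields
\[
\P[D_t(1)\wedge y]\le2\e^{\kappa t}\int_0^t\bar v_{t-s}\big(\bar v_{t-s}^{-1}\wedge y\big)\Delta(s)\d s.
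\]
By concavity, $r(u)=r'(\infty)u+\int_{(0,\infty)}(u\wedge y)\vartheta(\d y)$ for some measure $\vartheta$. Integrating the last inequality against $\vartheta$, and using \eqref{L1} for the linear term, gives (i).

For (ii), fix $T$ and choose $\lambda$ so large that $2\e^{\kappa T}\int_0^T\e^{-\lambda s}k(s)\d s\le1/2$. Then the essential supremum of $\e^{-\lambda t}\Delta(t)$ on $[0,T]$ is at most half of itself.
\end{proof}

\begin{proposition}\label{uniq}
Assume {\rm(1.A)} and {\rm(1.B)}, and let $R>\mu(1)$. Let $Y$ and $Y'$ solve equations of the form \eqref{eq} for the same field, with rate functions that agree with $q$ on $\{\nu:\nu(1)\le R\}$. Then a.s.\ $\tau_R(Y)=\tau_R(Y')$, and $Y=Y'$ up to and including that time.
\end{proposition}

\begin{proof}
Put $\tau=\tau_R(Y)\wedge\tau_R(Y')$, and let
\[
g_s=q(Y_{s-})1_{\{s\le\tau\}},\qquad g'_s=q(Y'_{s-})1_{\{s\le\tau\}}.
\]
By Theorem~\ref{ext}, we have $Y=Z(g)$ and $Y'=Z(g')$ on $[0,\tau]$. The function $\Delta(s)=\P[\|g_s-g'_s\|_m]$ is bounded by $2K(1+R)$. For almost every $s$, almost surely neither process jumps at $s$ and $\tau\ne s$. For such $s$, Condition~(1.B) and Lemma~\ref{gron}(i) give
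\[
\Delta(s)\le\P\big[r(\|Z_s(g)-Z_s(g')\|)\big]\le\Theta\Delta(s).
\]
So $\Delta=0$ a.e., and $Y=Y'$ on $[0,\tau]$. If $\tau<\infty$, their common mass at time $\tau$ is at least $R$ by right continuity. Hence the two hitting times agree.
\end{proof}

\begin{proposition}\label{exist}
Under {\rm(1.A)} and {\rm(1.B)}, equation \eqref{eq} has a solution adapted to the augmented natural filtration of $Z$.
\end{proposition}

\begin{proof}
\textit{Step 1.} Suppose that $\|q\|_m$ is bounded and that one modulus $r$ works on all of $M$. Put $g^0=0$ and $g^{n+1}_s=q(Z_{s-}(g^n))$. The functions
\[
\Delta_n(s)=\sup_{i,j\ge n}\P[\|g^i_s-g^j_s\|_m]
\]
are bounded and decrease in $n$. By Lemma~\ref{gron}(i), $\Delta_{n+1}\le\Theta\Delta_n$ a.e. Dominated convergence and Lemma~\ref{gron}(ii) show that $\Delta_n\to0$ a.e. So $g^n$ converges to some $g$ in $\mcr{L}^1$. By Theorem~\ref{ext} and Jensen's inequality,
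\[
\P\Big[\int_0^t\|q(Z_{s-}(g))-g^{n+1}_s\|_m\d s\Big]\le t\,r\big(\e^{\kappa t}\|g-g^n\|_{m,t}\big)\to0.
\]
Thus $Z(g)$ solves \eqref{eq}.

\textit{Step 2.} For an integer $R>\mu(1)$, let $q_R(\nu)=q\big(R\nu/(R\vee\nu(1))\big)$. The map inside $q$ is $2$-Lipschitz, so Step~1 applies to $q_R$ with the modulus $2r$. Let $Y^R$ be the resulting solution and $\tau_R=\tau_R(Y^R)$. By Proposition~\ref{uniq}, these solutions are consistent up to the times $\tau_R$, which increase with $R$. All the $q_R$ satisfy (1.A) with the same $K$. Hence Lemma~\ref{mom} shows that $\tau_R\to\infty$ a.s. It also shows, by monotone convergence, that the rate defined by $g_s=q(Y^R_{s-})$ for $s\le\tau_R$ belongs to $\mcr{L}^1$. By Theorem~\ref{ext}, $Z(g)=Y^R$ on $[0,\tau_R]$ for every $R$. So $Z(g)$ solves \eqref{eq}.
\end{proof}

\begin{theorem}\label{main}
In Model~I or Model~II, assume {\rm(1.A)} and {\rm(1.B)}. For every $\mu\in M$, the $(L,\mu)$-martingale problem has a solution, and all its solutions have the same law. This is the law of the pathwise unique solution of \eqref{eq}.
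\end{theorem}

\begin{proof}
Let $\P'$ be the law of an immigration field with initial state $\mu$, which exists by Proposition~\ref{field}. Let $Y^*$ be the solution of \eqref{eq} on $(\Omega',\P')$ given by Proposition~\ref{exist}. By Theorem~\ref{ext} it solves the martingale problem.

Now take any solution of the martingale problem, and let $\P$ be its law on $\Omega$. By Lemma~\ref{mom}, the rate $q(Y_{s-})$ belongs to $\mcr{L}^1$. So the processes \eqref{rate} are martingales, and they remain so in the natural filtration of $Y$. Theorem~\ref{rep} gives a coupling of $\P$ and $\P'$ under which $Y$ solves \eqref{eq}.

The process $Y^*$ also solves \eqref{eq} on the product space. Indeed, for an $(\mcr{H}_t)$-predictable rate $g$, the same elementary approximations define $Z(g)$ in both filtrations. Proposition~\ref{uniq} with $R\to\infty$ gives $Y=Y^*$ a.s. Hence $\P$ is the law of $Y^*$ under $\P'$.
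\end{proof}

\section{Undominated rates and an example of non-uniqueness}

The measure $m$ was used to approximate the rate by step processes in total variation. For translation invariant models we can dispense with it by working in a weaker norm. The result is a counterpart, in every dimension, of the theorem of Mytnik and Xiong (2015).

Consider Model~I on the one-point compactification of $\R^d$. Let $A$ be the generator of a L\'evy process, and let $\phi$ be local and independent of $x$. Let $\|\sigma\|_*$ be the supremum of $\sigma(f)$ over the $1$-Lipschitz functions $f$ on $\R^d$ with $|f|\le1$. This norm metrizes weak convergence in $M(\R^d)$. Given a map $\eta:M(\R^d)\to M(\R^d)$, replace $q(\mu,z)m(\d z)$ in \eqref{gen} by $\eta(\mu,\d z)$, and consider solutions that are c\`adl\`ag in $M(\R^d)$.

\begin{theorem}\label{bl}
Suppose that $\eta(\nu,\R^d)\le K(1+\nu(1))$. Suppose also that for each $R$ there is a modulus $r$ satisfying \eqref{osgood} such that
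\[
\|\eta(\nu)-\eta(\nu')\|_*\le r(\|\nu-\nu'\|_*),\qquad\nu(1),\nu'(1)\le R.
\]
Then any two solutions of the martingale problem with the same initial state have the same law.
\end{theorem}

\begin{proof}
Lemma~\ref{mom} and the proof of \eqref{duh1} in Model~I make no use of densities. They hold with $g_s(z)m(\d z)$ replaced by $\eta(Y_{s-},\d z)$ and $a(z)m(\d z)$ replaced by any $\alpha\in M(\R^d)$. Lemma~\ref{dual} holds for $\|\cdot\|_*$: in its proof take $f_j\in C_c^\infty(\R^d)$, $j\ge1$, to be $1$-Lipschitz.

Let $F\in\mcr{E}$ be $1$-Lipschitz for $\|\cdot\|_*$. Translating the superprocess started at $\varepsilon\delta_x$ by $y-x$ gives the one started at $\varepsilon\delta_y$. As in Lemma~\ref{lip}, it follows that
\[
|P^\alpha_tF(\nu+\varepsilon\delta_x)-P^\alpha_tF(\nu+\varepsilon\delta_y)|\le\varepsilon\e^{\kappa t}|x-y|.
\]
So $x\mapsto\nabla_xP^\alpha_tF(\nu)$ has supremum norm and Lipschitz constant at most $\e^{\kappa t}$. Therefore \eqref{step} holds with $\|\eta(Y_u)-\alpha\|_*$ in place of $\|g_u-a\|_m$. Since $P_t^\alpha F\in\mcr{E}$, integrating along segments also shows that $P^\alpha_tF$ is $\e^{\kappa t}$-Lipschitz for $\|\cdot\|_*$.

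Let $Y$ and $Y'$ be two solutions on their canonical spaces. Fix $R$ and an integer $T$, and let $t_k=k\delta$ with $\delta=2^{-n}$. Put
\[
\varepsilon_k=1_{\{Y_{t_k}(1)\le R\}}\,\P\Big[\int_{t_k}^{t_{k+1}}\|\eta(Y_s)-\eta(Y_{t_k})\|_*\d s\,\Big|\,\mcr{F}_{t_k}\Big],
\]
and define $\varepsilon_k'$ in the same way from $Y'$. By the continuity of $\eta$ and dominated convergence,
\[
\epsilon(\delta):=\sum_{t_k<T}\big(\P[\varepsilon_k]+\P'[\varepsilon'_k]\big)\to0\qquad\text{as }\delta\to0.
\]
Write $d_k=\|Y_{t_k}-Y'_{t_k}\|_*$, and let $\Gamma_k$ be the event that both masses are at most $R$ at the times $t_0,\dots,t_k$. Apply \eqref{step} to both solutions, for all $\alpha$ in a countable dense set, and let $\alpha\to\eta(Y_{t_k})$. With Lemma~\ref{dual}, this verifies the hypothesis of Lemma~\ref{glue} for
\[
C_k=1_{\Gamma_k}d_{k+1},\qquad B_k=1_{\Gamma_k}\e^{\kappa\delta}\big(d_k+\delta r(d_k)+\varepsilon_k+\varepsilon'_k\big).
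\]
Under the resulting coupling $\pi$, Jensen's inequality and induction show that $x_k=\pi[1_{\Gamma_k}d_k]$ satisfies
\[
x_k\le\e^{\kappa T}\Big(\epsilon(\delta)+\delta\sum_{j<k}r(x_j)\Big),\qquad t_k\le T.
\]
By Bihari's inequality and \eqref{osgood}, $\max_{t_k\le T}x_k\to0$ as $\delta\to0$. By Lemma~\ref{mom}, $\pi(\Gamma_{T/\delta}^c)\le2C(T)/R$. Letting $\delta\to0$ and then $R\to\infty$, we see that $Y$ and $Y'$ have the same finite-dimensional distributions at dyadic times.
\end{proof}

\begin{example}
Let $\beta\ge0$ and $p$ be bounded Lipschitz functions. Theorem~\ref{bl} applies to $\eta(\nu,\d x)=\beta(p*\nu(x))\nu(\d x)$. For decreasing $\beta$ this models competition, and the branching may be purely discontinuous. The theorem also applies to a moving source $\eta(\nu)=\delta_{y(\nu)}$, where $y:M(\R^d)\to\R^d$ is Lipschitz for $\|\cdot\|_*$.
\end{example}

For binary branching, Theorem~\ref{main} admits the modulus $|\log u|^{-p}$ near zero whenever $p>1$. For rates that are allowed to vanish, non-uniqueness with a logarithmic modulus already occurs on a single point; see Athreya et al.\ (2002). On a finite space, their theorem excludes this for strictly positive rates. We show that on a general space it is not excluded. The borderline case $p=1$ for rates bounded away from zero is not decided here.

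\begin{theorem}\label{non}
Take Model~II with $h=0$ and $c=1$, and let $m$ be Lebesgue measure on $(0,1]$. There is a Borel function $q$ with $1\le q\le2$ such that, for every $0<p<1$,
\[
\|q(\nu)-q(\nu')\|_m\le C_p\big|\log\|\nu-\nu'\|\big|^{-p},\qquad 0<\|\nu-\nu'\|\le1/2,
\]
and the $(L,0)$-martingale problem has two solutions with different laws.
\end{theorem}

\begin{proof}
We split $(0,1]$ into the intervals $E_k=(2^{-k},2^{1-k}]$, $k\ge1$. The rate on $E_k$ will be an estimate of the rate on $E_{k+1}$, obtained by counting small families there. Let $n_k=100k^4$, and define $\theta_k>0$ by
\begin{equation}\label{theta}
2^kn_k=\int_0^\infty\e^{-t}\log(1+\theta_kt)\d t=\int_0^\infty\e^{-t}V_t\theta_k\,\d t.
\end{equation}
Put
\[
S_k(\nu)=\frac1{n_k}\sum_{x\in E_k}\big(1-\e^{-\theta_k\nu(\{x\})}\big),\qquad q_k(\nu)=\big(1\vee S_{k+1}(\nu)\big)\wedge2.
\]
Let $q(\nu,x)=q_k(\nu)$ for $x\in E_k$, and $q(\nu,x)=1$ for $x\notin(0,1]$.

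With $u=\|\nu-\nu'\|$ we have
\[
\|q(\nu)-q(\nu')\|_m\le\sum_{k\ge1}2^{-k}(1\wedge\theta_{k+1}u).
\]
The terms with $\theta_{k+1}\le u^{-1/2}$ add up to at most $u^{1/2}$. By \eqref{theta}, $\log(1+\theta_k)\le300k^42^k$. So every other index satisfies $300(k+1)^42^{k+1}\ge\frac12|\log u|$, and the sum of $2^{-k}$ over those indices is at most $C_p|\log u|^{-p}$. This proves the continuity estimate.

Use the field \eqref{poi} with $\mu=0$. For a predictable rate $g$, the compensation formula shows that the Poisson integral in \eqref{poi} is the $L^1$ limit of its elementary approximations. So it agrees a.s.\ with $Z_t(g)$ for each $t$. For a real process $\xi$ write $[\xi]=\int_0^\infty\e^{-t}\P[|\xi_t|]\d t$. For predictable $\xi$ with values in $[1,2]$, define
\[
(\Psi_k\xi)_t=q_k\big(Z_{t-}(\xi1_{E_{k+1}})\big).
\]
The atoms of $N$ have distinct positions. Hence $n_kS_k(Z_t(\xi1_{E_k}))$ is the sum of $1-\e^{-\theta_kw(t-s)}$ over the selected atoms. The compensation formula gives
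\[
\P\big[|S_k(Z_t(\xi1_{E_k}))-S_k(Z_t(\xi'1_{E_k}))|\big]\le\frac1{2^kn_k}\int_0^tV_{t-s}\theta_k\,\P[|\xi_s-\xi'_s|]\d s.
\]
By \eqref{theta} it follows that
\begin{equation}\label{c1}
[\Psi_k\xi-\Psi_k\xi']\le[\xi-\xi'].
\end{equation}

Now let $a\in\{1,2\}$ be a constant. The variable $n_kS_k(Z_t(a1_{E_k}))$ has mean $a2^{-k}\log(1+\theta_kt)$, and its variance is at most its mean. By \eqref{theta}, the average of this mean against $\e^{-t}\d t$ is $an_k$. Moreover,
\[
|\log(1+\theta t)-\log(1+\theta t')|\le|\log(t/t')|,
\]
and the integral of the right-hand side against $\e^{-t-t'}\d t\,\d t'$ is $2\log2<2$. For $k\ge2$ we conclude that
\begin{equation}\label{c2}
[\Psi_{k-1}a-a]\le(2/n_k)^{1/2}+1/n_k\le0.3\,k^{-2}.
\end{equation}

By \eqref{c1} and \eqref{c2}, the limits $\xi^k=\lim_{n\to\infty}\Psi_k\Psi_{k+1}\cdots\Psi_na$ exist for the norm $[\,\cdot\,]$. They satisfy $\xi^k=\Psi_k\xi^{k+1}$ and
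\[
[\xi^1-a]\le0.3\sum_{k\ge2}k^{-2}<0.2.
\]
Let $g=\sum_k\xi^k1_{E_k}$ and $Y=Z(g)$. For each $t$, the restriction of $Y_t$ to $E_{k+1}$ is a.s.\ equal to $Z_t(\xi^{k+1}1_{E_{k+1}})$. So $g_s=q(Y_{s-})$ as elements of $\mcr{L}^1$, and $Y$ solves the martingale problem by Theorem~\ref{ext}. Finally, $\int_0^\infty\e^{-t}\P[q_1(Y_t)]\d t$ is less than $1.2$ when $a=1$ and greater than $1.8$ when $a=2$. The two solutions therefore have different laws.
\end{proof}

\section*{References}

\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Athreya, S.R., Barlow, M.T., Bass, R.F. and Perkins, E.A. (2002). Degenerate stochastic differential equations and super-Markov chains. \textit{Probab. Theory Related Fields} \textbf{123}, 484--520.

Backhoff, J., Beiglb\"ock, M., Lin, Y. and Zalashko, A. (2017). Causal transport in discrete time and applications. \textit{SIAM J. Optim.} \textbf{27}, 2528--2562.

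Barlow, M.T., Evans, S.N. and Perkins, E.A. (1991). Collision local times and measure-valued processes. \textit{Canad. J. Math.} \textbf{43}, 897--938.

Barnes, C., Mytnik, L. and Sun, Z. (2024). Wright--Fisher stochastic heat equations with irregular drifts. arXiv:2402.11160.

Bass, R.F. and Perkins, E.A. (2003). Degenerate stochastic differential equations with H\"older continuous coefficients and super-Markov chains. \textit{Trans. Amer. Math. Soc.} \textbf{355}, 373--405.

Bass, R.F. and Perkins, E.A. (2004). Countable systems of degenerate stochastic differential equations with applications to super-Markov chains. \textit{Electron. J. Probab.} \textbf{9}, 634--673.

Chen, Y.-T. (2015). Pathwise nonuniqueness for the SPDEs of some super-Brownian motions with immigration. \textit{Ann. Probab.} \textbf{43}, 3359--3467.

Dawson, D.A. (1975). Stochastic evolution equations and related measure processes. \textit{J. Multivariate Anal.} \textbf{5}, 1--52.

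Dawson, D.A. (1978). Geostochastic calculus. \textit{Canad. J. Statist.} \textbf{6}, 143--168.

Dawson, D.A. and Li, Z. (2003). Construction of immigration superprocesses with dependent spatial motion from one-dimensional excursions. \textit{Probab. Theory Related Fields} \textbf{127}, 37--61.

El Karoui, N. and Roelly, S. (1991). Propri\'et\'es de martingales, explosion et repr\'esentation de L\'evy--Khintchine d'une classe de processus de branchement \`a valeurs mesures. \textit{Stochastic Process. Appl.} \textbf{38}, 239--266.

Ethier, S.N. and Kurtz, T.G. (1986). \textit{Markov Processes: Characterization and Convergence}. Wiley, New York.

Fu, Z. and Li, Z. (2004). Measure-valued diffusions and stochastic equations with Poisson process. \textit{Osaka J. Math.} \textbf{41}, 727--744.

Jacod, J. and M\'emin, J. (1981). Sur un type de convergence interm\'ediaire entre la convergence en loi et la convergence en probabilit\'e. \textit{S\'eminaire de Probabilit\'es XV}, Lecture Notes in Math. \textbf{850}, 529--546.

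Kechris, A.S. (1995). \textit{Classical Descriptive Set Theory}. Springer, New York.

Koskela, J. and Tough, O. (2026). Well-posedness for Wright--Fisher SPDEs with measurable drift. arXiv:2609.23518.

Kurtz, T.G. (2014). Weak and strong solutions of general stochastic models. \textit{Electron. Commun. Probab.} \textbf{19}, no.~58.

Li, P.-S. and Sun, Z. (2026). Pathwise nonuniqueness among nonnegative solutions to the density SPDE of super-Brownian motion. arXiv:2612.17220.

Li, Z. (2006). Branching processes with immigration and related topics. \textit{Front. Math. China} \textbf{1}, 73--97.

Li, Z. (2011). \textit{Measure-Valued Branching Markov Processes}. Springer, Heidelberg.

Li, Z. (2019). Sample paths of continuous-state branching processes with dependent immigration. arXiv preprint, January 2019.

M\'el\'eard, S. and Roelly, S. (1992). Interacting branching measure processes. In \textit{Stochastic Partial Differential Equations and Applications}, Pitman Res. Notes Math. Ser. \textbf{268}, 246--256.

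Mytnik, L. and Weinberger, J. (2025). Weak existence and uniqueness for super-Brownian motion with irregular drift. arXiv:2509.10984.

Mytnik, L. and Xiong, J. (2015). Well-posedness of the martingale problem for superprocess with interaction. \textit{Illinois J. Math.} \textbf{59}, 485--497.

Pazy, A. (1983). \textit{Semigroups of Linear Operators and Applications to Partial Differential Equations}. Springer, New York.

Shiga, T. (1990). A stochastic equation based on a Poisson system for a class of measure-valued diffusion processes. \textit{J. Math. Kyoto Univ.} \textbf{30}, 245--279.

Watanabe, S. (1968). A limit theorem of branching processes and continuous state branching processes. \textit{J. Math. Kyoto Univ.} \textbf{8}, 141--167.

Xiong, J. and Yang, X. (2016). Superprocesses with interaction and immigration. \textit{Stochastic Process. Appl.} \textbf{126}, 3377--3401.

\endgroup

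\end{document}
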